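\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Question}{Question}
\newtheorem*{Remark}{Remark}

\newcommand{\LG}{\mathbf{G}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\AbGb}{\Ab/\Gb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cpl}{\mathrm{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the Singularity of the Two-Dimensional\\ Yang-Mills Measure}
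\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Fleischhack's theorem that the Yang-Mills
measure on the plane and the Ashtekar-Lewandowski measure are mutually
singular for every nontrivial connected compact Lie group. The two measures
are separated by the set of gauge orbits whose holonomies around a fixed
sequence of shrinking squares tend to the identity. The proof rests on one
inequality for Wilson loops, which is derived directly from the Wilson action
without representation theory or heat kernels. Finally, the extension to other
gauge theories is obtained under weaker hypotheses.
\end{abstract}

\section{Introduction}

In the Ashtekar approach, a Euclidean gauge theory is described by a
probability measure on the compact space $\AbGb$ of generalized connections
modulo gauge transforms \cite{AI,AL2}. This space carries a kinematical
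measure, the Ashtekar-Lewandowski measure $\mu_0$ \cite{AL1}, which is built
from the Haar measure of the structure group alone. If space-time is the
plane, it also carries the Yang-Mills measure $\mu_\YM$, which is defined as a
limit of lattice measures \cite{Th,ALMMT,F1,F}. Each of these lattice measures
has a density w.r.t.\ $\mu_0$. In the limit this property is lost completely:
Fleischhack \cite[Theorem 6.5]{F} constructed a measurable set
$W\subseteq\AbGb$ with
\[
  \mu_0(W)=0 \qquad\text{and}\qquad \mu_\YM(W)=1 .
\]

His idea, which we keep, is that $\mu_\YM$ forces the holonomy of a small loop
to be close to the identity. His proof starts from the exact expectation
values of loop-network states in all representations. Estimates for dimensions
and Casimir eigenvalues then control the Fourier series of a bump function on
the group. Finally, both measures are shown to factorize over non-overlapping
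loops, and an infinite product is estimated.

We know of no shorter proof in the literature, but several arguments are
closely related. First, Fleischhack and Lewandowski \cite{FL} excluded
absolute continuity by counting non-vanishing spin-network expectation values.
That argument is short, but does not give pure singularity. Next, Velhinho
\cite{V} proved pure singularity for the Fock measures of the $U(1)$ theory by
means of ergodicity, which for $\mu_0$ is due to Mour\~ao, Thiemann and
Velhinho \cite{MTV}. This method needs an ergodicity theorem for each of the
two measures. Third, $\mu_0$-typical connections are known to be non-smooth
\cite{MM} and even nowhere continuous \cite{MTV,Tl}, whereas L\'evy \cite{L1}
showed that the Yang-Mills holonomies constructed from the heat kernel are
stochastically continuous. He also noted that uniformly distributed holonomies
lack such regularity \cite{L2}. So the contrast between the two measures on
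small loops is well known. Our aim is to get from the definitions to the
theorem with as few tools as possible.

\subsection*{Problems Considered in this Article}

\begin{Question}
How much must be known about $\mu_\YM$ to separate it from $\mu_0$?
\end{Question}
It suffices that the expectation value of one Wilson loop, in one
representation, tends to its largest possible value as the loop shrinks. Joint
distributions of different loops are not needed for either measure.

\begin{Question}
Can this be seen without computing the continuum limit?
\end{Question}
It can. The required inequality already holds on square lattices, with an
explicit constant that does not depend on the lattice spacing. Consequently we
take only definitions from \cite{F}, and none of the results mentioned above
enters the proof.

\subsection*{Outline of the Article}
\begin{itemize}
\item First we recall the definitions of the two measures.
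\item Next we estimate the expectation value for one plaquette, and then for a
      square.
\item Third we deduce the singularity theorem.
\item Finally we turn to other theories. Here two of the three physical
      principles assumed in \cite{F} can be dispensed with.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Let $\LG\subseteq U(N)$ be a connected compact Lie group. As in \cite{F} we
assume that $\LG$ is nontrivial, since otherwise $\AbGb$ is a single point.
Integration w.r.t.\ the normalized Haar measure $\mu_\Haar$ is written
$\dd x$. We regard $E:=\C^{N\times N}$ as a Euclidean space of real dimension
$2N^2$ with scalar product $(X,Y):=\re\tr X^\ast Y$, and we put
\[
  s(x) := N-\re\tr x = \tfrac12\|x-\one\|^2 \qquad (x\in\LG).
\]
The function $s$ is invariant under conjugation and inversion, and
$s(x^{-1}y)=\frac12\|x-y\|^2$.

Space-time is $M=\R^2$ with the origin as base point, and paths are piecewise
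analytic. A generalized connection $h\in\Ab$ is a homomorphism from the
groupoid of paths to $\LG$; the space $\Ab$ has the topology of pointwise
convergence. A gauge transform $q\in\Gb$ is an arbitrary map $M\to\LG$. It
replaces $h(\gamma)$ by $q_{\gamma(0)}^{-1}\,h(\gamma)\,q_{\gamma(1)}$.
Gauge-invariant functions on $\Ab$ are identified with functions on $\AbGb$.

The \textbf{Ashtekar-Lewandowski measure} $\mu_0$ is the regular Borel
probability measure on $\Ab$ under which the parallel transports along the
edges of any finite graph are independent and Haar distributed. Its image on
$\AbGb$ is also denoted by $\mu_0$. If a loop $\beta$ in a graph runs through
some edge exactly once, then
\begin{equation}
\label{eq:haar}
  h(\beta)\text{ is Haar distributed under }\mu_0 .
\end{equation}
Indeed, $h(\beta)=x\,u^{\pm1}y$, where $u$ is the variable of that edge and
$x,y$ depend on the other edges only.

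Now fix a coupling constant $\cpl\in(0,\infty)$. Let $\Gamma$ be a connected
graph whose interior domains $G$ are bounded by Jordan curves $\partial G$,
and let $|G|$ be the area of $G$. The Wilson action \cite{W} and the lattice
expectation values are
\[
  S_\Gamma(h) := \sum_G \frac{s(h(\partial G))}{\cpl^2\,|G|}
  \qquad\text{and}\qquad
  \ev f_\Gamma := \frac{\int f\,\e^{-S_\Gamma}\,\dd\mu_0}
                       {\int \e^{-S_\Gamma}\,\dd\mu_0}.
\]
The \textbf{Yang-Mills measure} is by definition \cite[Section 4]{F} the
regular Borel probability measure on $\AbGb$ with
\begin{equation}
\label{eq:def}
  \int f\,\dd\mu_\YM = \lim_{k\to\infty}\ev f_{\Gamma_k}.
\end{equation}
Here $f$ is any continuous gauge-invariant function of the edge variables of a
graph, and $(\Gamma_k)$ is any sequence of refinements of that graph which
exhausts the plane while the largest diameter of an interior domain tends to
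zero.

\section{Estimate of the Expectation Values}
\label{sec:estimate}

In this section we bound the expectation value of $s$ around a square by a
multiple of its area. Only the following loops and graphs are needed.

\begin{Definition}
Let $n,k\geq1$ be integers.
\begin{itemize}
\item $\beta_n$ is the counterclockwise boundary of $[0,2^{-n}]^2$, based at
      the origin.
\item $s_n$ is the continuous function $[h]\mapsto s(h(\beta_n))$ on $\AbGb$.
\item $\Gamma_k$ is the square lattice of spacing $2^{-k}$ on $[-k,k]^2$.
\end{itemize}
\end{Definition}
For $k\geq n$ the loop $\beta_n$ lies in $\Gamma_k$, so \eqref{eq:def} applies
to $f=s_n$ and these lattices.

\subsection{A Single Plaquette}

For $t>0$ we set
\[
  Z(t):=\int_\LG \e^{-t s(x)}\,\dd x
  \qquad\text{and}\qquad
  \dd\nu_t(x):=Z(t)^{-1}\,\e^{-t s(x)}\,\dd x .
\]

\begin{Lemma}
\label{lem:plaquette}
We have $\int_\LG s\,\dd\nu_t\leq N^2/t$ for all $t>0$.
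\end{Lemma}
\begin{proof}
By the invariance of the Haar measure,
$Z(t)=\int_\LG\int_\LG \e^{-t\|x-y\|^2/2}\,\dd x\,\dd y$. We insert the
Gaussian integral
\[
  (2\pi t)^{N^2}\,\e^{-t\|x-y\|^2/2}
  =\int_E \e^{\I(\xi,x-y)}\,\e^{-\|\xi\|^2/(2t)}\,\dd\xi
\]
and get by Fubini's theorem
\[
  (2\pi t)^{N^2}Z(t)
  =\int_E\Bigl|\int_\LG\e^{\I(\xi,x)}\,\dd x\Bigr|^2
     \e^{-\|\xi\|^2/(2t)}\,\dd\xi .
\]
The right-hand side increases with $t$. Hence the logarithmic derivative of
the left-hand side, which is $N^2/t-\int_\LG s\,\dd\nu_t$, is non-negative.
\end{proof}

\begin{Remark}
The positivity of the Fourier transform of a Gaussian is of course classical.
The device of integrating a Gaussian against a measure that looks the same
from every point of its support is familiar from the theory of uniformly
distributed measures, cf.\ \cite{KP}.
\end{Remark}

\subsection{A Square}

The first two steps of the next proof are the standard decoupling of
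two-dimensional lattice gauge theory in the axial gauge \cite{GW,D}.

\begin{Proposition}
\label{prop:square}
We have $\int s_n\,\dd\mu_\YM\leq N^2\cpl^2\,4^{-n}$ for all $n\geq1$.
\end{Proposition}
\begin{proof}
By \eqref{eq:def} it suffices to prove this bound for $\ev{s_n}_{\Gamma_k}$
with $k\geq n$. We label the vertices of $\Gamma_k$ by pairs of integers, in
units of the spacing. Then $\beta_n$ has side length $r:=2^{k-n}$, and each
plaquette enters the action with the coefficient $t:=4^k/\cpl^2$.
\begin{itemize}
\item
The vertical edges and the edges on the horizontal axis form a maximal tree.
Fix their variables, and apply the gauge transform $q$ for which $q_v$ is the
parallel transport along the tree from the vertex $v$ to the origin. This
turns all tree variables into $\one$. Every other edge variable is multiplied
on both sides by fixed group elements, which preserves its Haar measure. Since
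$s_n$ and $S_{\Gamma_k}$ are gauge invariant, we may therefore compute
$\ev{s_n}_{\Gamma_k}$ with all tree variables set to $\one$.

\item
Let $u_{i,j}$ be the variable of the edge from $(i-1,j)$ to $(i,j)$, so that
$u_{i,0}=\one$. The plaquette with upper right corner $(i,j)$ has the holonomy
\[
  x_{i,j}:=u_{i,j-1}\,u_{i,j}^{-1}.
\]
In each plaquette we substitute $x_{i,j}$ for the variable of the horizontal
edge farther from the axis, beginning with the outermost rows. These
substitutions are composed of translations and inversions, so they preserve
the product Haar measure. The weight $\e^{-S_{\Gamma_k}}$ becomes
$\prod_{i,j}\e^{-t s(x_{i,j})}$. Thus the $x_{i,j}$ are independent, each with
distribution $\nu_t$.

\item
We have $h(\beta_n)=u_{r,r}^{-1}\cdots u_{1,r}^{-1}$ and
$u_{i,r}^{-1}=x_{i,1}\cdots x_{i,r}$. So $h(\beta_n)$ is a product of $r^2$
distinct plaquette variables, and
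\[
  \ev{s_n}_{\Gamma_k}=\re\tr\bigl(\one-K^{r^2}\bigr)
  \qquad\text{with}\qquad K:=\int_\LG x\,\dd\nu_t(x).
\]

\item
The matrix $K$ is Hermitian because $\nu_t$ is invariant under inversion. It
has operator norm at most $1$ because it is an average of unitary matrices.
Each eigenvalue $\lambda$ therefore lies in $[-1,1]$ and satisfies
\[
  1-\lambda^{r^2}=(1-\lambda)(1+\lambda+\dots+\lambda^{r^2-1})
  \leq r^2(1-\lambda).
\]
Summing over the eigenvalues and using Lemma \ref{lem:plaquette}, we get
\[
  \ev{s_n}_{\Gamma_k}\leq r^2\tr(\one-K)=r^2\int_\LG s\,\dd\nu_t
  \leq \frac{r^2N^2}{t}=N^2\cpl^2\,4^{-n}. \qedhere
\]
\end{itemize}
\end{proof}

\section{Support of the Yang-Mills Measure}
\label{sec:support}

\subsection{Idea}

The bounds of Proposition \ref{prop:square} are summable, so $h(\beta_n)$
tends to $\one$ almost everywhere w.r.t.\ $\mu_\YM$. Under $\mu_0$ all the
$h(\beta_n)$ have the same distribution. Identically distributed variables,
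independent or not, can converge to a given point with positive probability
only if that point is an atom of their distribution.

\subsection{Pure Singularity}

\begin{Theorem}
\label{thm:main}
The set
\[
  W:=\bigl\{[h]\in\AbGb \bigm| \lim_{n\to\infty}h(\beta_n)=\one\bigr\}
\]
is measurable, and for every coupling constant $\cpl\in(0,\infty)$ we have
\[
  \mu_0(W)=0 \qquad\text{and}\qquad \mu_\YM(W)=1 .
\]
\end{Theorem}
\begin{proof}
$W$ is the set on which the continuous functions $s_n\geq0$ tend to zero.
Hence it is well defined and Borel.
\begin{enumerate}
\item
Let $\varepsilon>0$. Then $W$ is contained in the increasing union of the sets
$\bigcap_{n\geq m}\{s_n\leq\varepsilon\}$, $m\geq1$. By \eqref{eq:haar}, each
of them has $\mu_0$-measure at most $\mu_\Haar(\{s\leq\varepsilon\})$, and
hence so has $W$. Letting $\varepsilon\downarrow0$ gives
$\mu_0(W)\leq\mu_\Haar(\{\one\})$. This is zero, because $\LG$ is infinite.
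\item
By monotone convergence and Proposition \ref{prop:square},
\[
  \int\sum_{n\geq1}s_n\,\dd\mu_\YM\leq N^2\cpl^2\sum_{n\geq1}4^{-n}<\infty .
\]
So the series converges $\mu_\YM$-almost everywhere, and there its terms tend
to zero. Hence $\mu_\YM(W)=1$. \qedhere
\end{enumerate}
\end{proof}

Thus $W$ and its complement decompose $\AbGb$ explicitly into a set carrying
$\mu_\YM$ and a set carrying $\mu_0$. In particular, no measurable function
$S$ satisfies $\dd\mu_\YM=\e^{-S}\,\dd\mu_0$.

\section{Generalization}

The dimension of space-time and the form of the action were used only in
Section \ref{sec:estimate}. Let now $M$ be a manifold of any dimension at
least $2$, and let $\mu$ be any Borel probability measure on $\AbGb$. We write
$\ev f:=\int f\,\dd\mu$.

\subsection{A Singularity Criterion}

\begin{Proposition}
\label{prop:general}
Let $\phi$ be a nontrivial unitary representation of $\LG$ of finite dimension
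$d_\phi$ with character $\chi_\phi$. Suppose there are loops $\alpha_n$ that
satisfy \eqref{eq:haar} and
\[
  \lim_{n\to\infty}\ev{\chi_\phi(h(\alpha_n))}=d_\phi .
\]
Then $\mu$ is purely singular w.r.t.\ $\mu_0$.
\end{Proposition}
\begin{proof}
Put $s^\phi(x):=d_\phi-\re\chi_\phi(x)=\frac12\|\phi(x)-\one\|^2$. After
passing to a subsequence we have $\sum_n\ev{s^\phi(h(\alpha_n))}<\infty$. Let
$W$ be the set on which $s^\phi(h(\alpha_n))\to0$. The two steps in the proof
of Theorem \ref{thm:main} give $\mu_0(W)\leq\mu_\Haar(\ker\phi)$ and
$\mu(W)=1$. The group $\phi(\LG)$ is connected and nontrivial, hence infinite.
So $\ker\phi$ has infinitely many disjoint translates, and its Haar measure is
zero.
\end{proof}

In \cite[Proposition 7.3]{F} this conclusion is drawn from three principles:
universality of the coupling constant, independence of a sequence of shrinking
loops, and geometrical regularity. The last one demands
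$|d_\phi-\ev{\chi_\phi(h(\alpha))}|\leq\mathrm{const}\cdot\sigma(\alpha)$ for
a certain nontrivial $\phi$, where $\sigma(\alpha)\to0$ as $\alpha$ shrinks.
The shrinking loops used there satisfy \eqref{eq:haar}. So Proposition
\ref{prop:general} contains that result, and it needs neither universality nor
independence under $\mu$.

\subsection{Examples}

The criterion applies whenever, for some nontrivial $\phi$, small Jordan loops
obey a law
$\ev{\chi_\phi(h(\alpha))}=d_\phi\,\e^{-\mathrm{const}\cdot\sigma(\alpha)}$,
with $\sigma$ the enclosed area or the length. In particular, $\mu_\YM$ is
often defined by the heat-kernel action instead of \eqref{eq:def}. Then the
area law is built into the definition, for any normalization of the Laplacian
on $\LG$. In that setting Proposition \ref{prop:general} alone gives the pure
singularity, and Section \ref{sec:estimate} can be omitted.

\section{Concluding Remarks}

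We have obtained the pure singularity from a Gaussian integral, the axial
gauge and monotone convergence. The Fourier analysis on $\LG$, the
loop-network states, the flag worlds and the Radon-Nikodym derivatives of
\cite{F} do not occur. They remain relevant for results of that article which
we have not reproved, such as those on the generic stratum and on smooth
connections.

The existence of the limit \eqref{eq:def} is presupposed by the statement of
the theorem, but neither its value nor any step of the convergence proof has
been used. Since the bound on $\ev{s_n}_{\Gamma_k}$ holds for each $k\geq n$,
the set $W$ also has full measure for every weak-$\ast$ accumulation point of
the lattice measures belonging to the $\Gamma_k$.

\end{document}
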